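\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{Pf}{\medskip\noindent{\bf Proof: }}{$\diamondsuit$\medskip}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\newcommand{\RR}{{\bf R}}
\newcommand{\PP}{{\bf P}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\lieq}{\mathfrak{q}}
\newcommand{\lied}{\mathfrak{d}}
\newcommand{\liea}{\mathfrak{a}}

\begin{document}

\title{An elementary proof of the embedding theorem\\ for Cartan geometries}
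\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A basic problem about geometric structures is to bound their symmetry
groups in terms of the type of the structure. For Cartan geometries, a
principal tool is the embedding theorem of Bader, Frances and Melnick
\cite{BFM}, which follows earlier theorems of Zimmer \cite{ZiLor} and
Gromov \cite{Gromov}. It realizes the noncompact part of the adjoint
action of a measure-preserving group of automorphisms inside the
structure group.

This note gives a short proof of that theorem (theorem \ref{main}),
including its almost-everywhere form with the curvature
(theorem \ref{detailed}). The proof forms no quotient variety and
assumes no version of the Borel density theorem. Its only dynamical
step is the observation that a linear group preserving a finite measure
whose support spans the space also preserves an inner product.

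\subsection{Statement and discussion of the theorem}

\begin{definition}
Let $P$ be a closed subgroup of a Lie group $G$. A \emph{Cartan geometry}
$(M,B,\omega)$ with model $G/P$ consists of a principal $P$-bundle
$\pi:B\to M$ and a $\lieg$-valued $1$-form $\omega$ on $B$ which maps each
tangent space isomorphically onto $\lieg$, sends the fundamental vector
field of each $Y\in\liep$ to $Y$, and satisfies
$R_p^*\omega=\Ad p^{-1}\circ\omega$ for $p\in P$. Its \emph{automorphisms}
are the automorphisms of the bundle that fix $\omega$.
\end{definition}

\noindent{\bf Conventions and notations.}
\begin{itemize}
\item The manifold $M$ is connected, and $Q=\Ad_\lieg P$ is assumed to be
Zariski closed in $\Aut\lieg$. Fraktur letters denote Lie algebras.
\item We let automorphisms act on $B$. In \cite{BFM} they are viewed on
$M$, in a setting where the passage from $B$ to $M$ has finite kernel.
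Lifting a group to $B$ then changes neither its Lie algebra nor its
adjoint image.
\item An \emph{algebraic group} is a Zariski closed subgroup of some
$\GL(n,\RR)$. Its representations are real, finite-dimensional and
algebraic. An \emph{algebraic epimorphism} is an algebraic homomorphism
which is onto on complex points or, equivalently, has Zariski dense image.
\item The \emph{discompact radical} $L_d$ of an algebraic group $L$ is its
largest algebraic subgroup having no proper normal cocompact algebraic
subgroup \cite{Shalom}. For a subgroup $S$ of a Lie group $H$, we write
$\bar S$ for the Zariski closure of $\Ad S$ in $\Aut\lieh$, and $\bar S_d$
for its discompact radical.
\end{itemize}

\begin{theorem}[{\cite[1.2]{BFM}}]\label{main}
Let $H$ be a Lie group of automorphisms of $(M,B,\omega)$, and let $S<H$
be any subgroup preserving a nonzero finite Borel measure on $M$. There
exist a linear injection $\iota:\lieh\to\lieg$, an algebraic subgroup
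$\check S<Q$ preserving $\iota(\lieh)$, and an algebraic epimorphism
$\rho:\check S\to\bar S_d$ such that
$$ q\circ\iota=\iota\circ\rho(q)\qquad\text{for all } q\in\check S.$$
\end{theorem}

The proof in \cite{BFM} has two substantial inputs. Rosenlicht's theorem
\cite{Ros} is used to cut a space of $Q$-orbits into varieties. The Borel
density theorem of Dani and Shalom \cite{Dani,Shalom} is then applied to
each piece. The derivation of the latter outlined in \cite{BFM} calls in
turn on ergodic decomposition, local closedness of orbits, Chevalley's
theorem, the structure of the discompact radical, and Zimmer's theorem on
stabilizers of measures \cite[3.2.4]{ZiBook}, which rests on Furstenberg's
lemma. The extensions by Melnick \cite{Me} and by Melnick and Neusser
\cite{MN} also depend on this density theorem. An \cite[1.8]{An} proves a
density theorem directly for spaces of orbits, deducing it from the usual
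one with the help of ergodic decomposition.

Here these inputs are replaced by three short steps.
\begin{enumerate}
\item An invariant finite measure on a vector space yields an invariant
inner product, given by an explicit integral (lemma \ref{vectors}).
\item A random line need not contain an invariantly chosen vector. However,
enough independent copies of it form a basis of lines, and projection onto
the first along the others is a vector in a space of endomorphisms. So the
first step applies to lines, and hence to subspaces
(proposition \ref{subspaces}).
\item The Zariski closure of a $Q$-orbit is recorded by a sequence of
subspaces. The second step and a comparison of dimensions then give the
theorem (section \ref{proof-section}).
\end{enumerate}
From the theory of algebraic groups we use only the two textbook facts
stated in section \ref{algebra-section}.

Several of the ingredients are known. The boundedness behind
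lemma \ref{vectors} is classical in probability \cite{Bi}. The statement of
proposition \ref{subspaces} is a case of the density theorem, and the
approach to that theorem through measures on projective space is due to
Furstenberg \cite{Fu}. Recording an algebraic set by the polynomials of
bounded degree vanishing on it is an old device, and Zeghib \cite{Ze} used
fiberwise Zariski closures in his approach to Gromov's theory. A dimension
count like ours appears in \cite[\S2.1]{An}. The equivariant map of
section \ref{cartan-section} is that of \cite{BFM}. What we have not found
elsewhere is the reduction in the second step, and the resulting proof of
the embedding theorem.

\subsection{Real points}

We show that the image of $\rho$ contains the identity component of
$\bar S_d$ in the Hausdorff topology, so it has finite index. The word
``epimorphism'', used also in \cite[4.1]{BFM} and \cite{MN}, has to be
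understood in the sense of algebraic groups, as above. An \cite{An} pointed
out the corresponding issue for spaces of real orbits. The following
example shows that surjectivity on real points can fail for every choice of
$\iota$ and $\check S$.

Let $P=\RR^*$ act on $\RR^3$ by $\diag(t,t^2,t^2)$, let $G=P\ltimes\RR^3$,
and take the flat geometry $M=G/P$. The group $Q=\{\diag(1,t,t^2,t^2)\}$ is
Zariski closed. Let $S=\RR_{>0}<P$, which preserves the Dirac mass at the
origin, and let $H=S\ltimes(0\times\RR^2)$. Then
$\bar S_d=\bar S=\{\diag(1,s,s):s\in\RR^*\}$ contains $\diag(1,-1,-1)$. No
element of $Q$ has $-1$ as a double eigenvalue, so none induces this map on
a subspace of $\lieg$.

\section{Automorphisms and an equivariant map}\label{cartan-section}

The fixed set in $B$ of an automorphism is closed and $P$-invariant. It is
also open, since the automorphism commutes with the local flows of the
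vector fields $\omega^{-1}(u)$, $u\in\lieg$. As $M$ is connected, $H$ acts
freely on $B$. Viewing elements of $\lieh$ as vector fields on $B$, we
therefore obtain for each $b\in B$ a linear injection
$$\iota_b:\lieh\to\lieg,\qquad \iota_b(X)=\omega_b(X(b)).$$
The curvature form $d\omega+\frac12[\omega,\omega]$ is horizontal and
$P$-equivariant \cite[ch.~5]{Sharpe}. Read in the framing $\omega$, its
value at $b$ is an element $\kappa_b\in\Hom(\wedge^2(\lieg/\liep),\lieg)$.

Consider the vector space
$$W=\Hom(\lieh,\lieg)\oplus\Hom(\wedge^2(\lieg/\liep),\lieg).$$
It is a representation of $Q\times\Aut\lieh$, with
$$(q,g).(\alpha,\beta)=(q\circ\alpha\circ g^{-1},\,q.\beta),
\qquad (q.\beta)(u,v)=q\,\beta(q^{-1}u,q^{-1}v).$$
The map $\phi:B\to W$, $\phi(b)=(\iota_b,\kappa_b)$, is continuous. Since
$\omega$ is $H$-invariant and $P$-equivariant, and
$X(hb)=h_*\big((\Ad h^{-1}X)(b)\big)$, we have
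\begin{equation}\label{equivariance}
\phi(hbp^{-1})=(\Ad p,\Ad h).\phi(b)\qquad (h\in H,\ p\in P).
\end{equation}

Given $S<H$ and $b\in B$, the formula
$\rho_b(q)=\iota_b^{-1}\circ q\circ\iota_b$ defines an algebraic
homomorphism to $\GL(\lieh)$ from the algebraic group of those $q\in Q$
which preserve $\iota_b(\lieh)$ and fix $\kappa_b$. Let $\check S^b$ be the
preimage of $\bar S_d$. It is an algebraic subgroup of $Q$.

\section{Invariant measures}

In this section $L$ is an algebraic group, $D=L_d$, and $S$ is an abstract
group with a homomorphism to $L$ whose image is Zariski dense. Thus, in any
representation of $L$, a subspace or quadratic form preserved by $S$ is
preserved by $L$.

\subsection{Background on algebraic groups}\label{algebra-section}

We use the following standard facts about an algebraic group $A$.
\begin{itemize}
\item[(A)] It has finitely many connected components \cite{Wh}.
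\item[(B)] For a vector $w$ in a representation of $A$, the Zariski closure
of the orbit $A.w$ has the same dimension as the orbit, namely
$\dim\liea.w$. (Complexify: a complex orbit is Zariski open in its closure
\cite[I.1.8]{Borel}.)
\end{itemize}

They turn the definition of $D$ into the two properties we need. First,
\emph{the identity component $D^o$ is Zariski dense in $D$}, since by (A)
its Zariski closure is a normal algebraic subgroup of finite index. Second,
\emph{$D$ acts trivially in any representation in which it preserves an
inner product}. Indeed, the image of $D$ is the orbit of the identity
matrix, so by (B) it is an open subgroup of its Zariski closure. That
closure lies in an orthogonal group. Hence the image is compact, and the
kernel, being cocompact, is all of $D$.

\subsection{Vectors}

\begin{lemma}\label{vectors}
Let $F$ be a representation of $L$ and $m$ an $S$-invariant finite Borel
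measure on $F$. Then $D$ fixes every vector of $\supp m$.
\end{lemma}

\begin{Pf}
The span of $\supp m$ is invariant under $S$, hence under $L$. We may
assume that it is $F$ and that $F\neq0$. For $\lambda\in F^*$ put
$$N(\lambda)=\int_F\min(1,|\lambda(v)|)\,dm(v).$$
This function is continuous, $S$-invariant, nondecreasing along rays from
$0$, and positive except at $0$. Let $c>0$ be its minimum on the unit sphere
of some norm. Then $U=\{N<c\}$ is an $S$-invariant open neighborhood of $0$
contained in the unit ball. Since $U$ has finite positive volume, $S$
preserves Lebesgue measure $d\lambda$ on $F^*$. Therefore
$$v\longmapsto\int_U\lambda(v)^2\,d\lambda$$
is an $S$-invariant positive definite quadratic form on $F$. It is then
$L$-invariant, so $D$ acts trivially on $F$.
\end{Pf}

\subsection{Subspaces}

\begin{proposition}\label{subspaces}
Let $S$ act on a finite measure space $(M,\mu)$, preserving $\mu$. Let
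$x\mapsto E(x)$ be a measurable $S$-equivariant map from $M$ to the
subspaces of a representation $V$ of $L$. Then $D$ preserves $E(x)$ for
almost every $x$.
\end{proposition}

\begin{Pf}
A subspace $E$ has the same stabilizer as the line $\wedge^{\dim E}E$ in the
exterior algebra of $V$, so we may assume that each $E(x)$ is a line. Let
$\nu$ be the image of $\mu$ on $\PP(V)$. It suffices to show that $D$
preserves each line in $\supp\nu$. As before, we may assume that these lines
span $V$. Let $n=\dim V$.

Let $\Omega\subset\PP(V)^n$ be the open invariant set of tuples
$\ell=(\ell_1,\dots,\ell_n)$ with $V=\ell_1\oplus\dots\oplus\ell_n$. Let
$e(\ell)\in\End V$ be the projection onto $\ell_1$ along the sum of the
other lines. The map $e$ is continuous, and $e(g\ell)=g\,e(\ell)\,g^{-1}$.
So
$$m=e_*\big(\nu^{\otimes n}|_\Omega\big)$$
is a finite measure on the vector space $\End V$, invariant under
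conjugation by $S$.

Any $\ell_1\in\supp\nu$ can be completed to a tuple $\ell\in\Omega$ of lines
in $\supp\nu$. Every neighborhood of $\ell$ has positive
$\nu^{\otimes n}$-measure, so $e(\ell)\in\supp m$. By lemma \ref{vectors},
$D$ commutes with $e(\ell)$. Hence it preserves the image of $e(\ell)$,
which is $\ell_1$.
\end{Pf}

\section{Proof of the embedding theorem}\label{proof-section}

We prove the following detailed form. Theorem \ref{main} follows by taking
$\iota=\iota_b$, $\check S=\check S^b$ and $\rho=\rho_b$ for one point $b$ as
in the statement.

\begin{theorem}[{\cite[4.1]{BFM}}]\label{detailed}
Let $H$ be a Lie group of automorphisms of $(M,B,\omega)$, and let $S<H$
preserve a finite Borel measure $\mu$ on $M$. For $\mu$-almost every $x$ and
every $b\in\pi^{-1}(x)$, the map
$$\rho_b:\check S^b\to\bar S_d$$
is an algebraic epimorphism whose image contains the identity component of
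$\bar S_d$. The group $\check S^b$ fixes $\kappa_b$, and
$q\circ\iota_b=\iota_b\circ\rho_b(q)$ for all $q\in\check S^b$.
\end{theorem}

\begin{Pf}
The last sentence holds by the definition of $\check S^b$. Put $L=\bar S$
and $D=\bar S_d$. By (\ref{equivariance}), the set
$O_x=\phi(\pi^{-1}(x))$ is a single $Q$-orbit in $W$, and
$O_{sx}=(\Ad s).O_x$ for $s\in S$.

For $k\geq0$, let $V_k$ be the dual of the space of polynomials of degree at
most $k$ on $W$. It is a representation of $L$, and evaluation
$w\mapsto\ev_w$ is an equivariant map $W\to V_k$. Set
$$E_k(x)=\operatorname{span}\{\ev_w:w\in O_x\}\subset V_k.$$
The map $E_k$ is $S$-equivariant. To see that it is Borel, choose points
$b_1,\dots,b_r$ over a given $x_0$ such that the $\ev_{\phi(b_i)}$ form a
basis of $E_k(x_0)$, and extend them to local sections of $B$. The resulting
vectors of $E_k(x)$ vary continuously and stay independent near $x_0$. Thus
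$\dim E_k$ is lower semicontinuous, and $E_k$ is continuous on each set
where its dimension is constant.

By proposition \ref{subspaces}, for almost every $x$ the group $D$ preserves
$E_k(x)$ for all $k$. Fix such an $x$, any $b\in\pi^{-1}(x)$, and put
$w=\phi(b)$. For $w'\in D.O_x$ and each $k$, the functional $\ev_{w'}$ lies
in $E_k(x)$. So every polynomial vanishing on $O_x$ vanishes at $w'$. In
other words, the orbits
$$Q.w=O_x\qquad\text{and}\qquad(Q\times D).w=D.O_x$$
have the same Zariski closure. By (B) they have the same dimension, which
means that $\lied.w\subset\lieq.w$.

Thus for each $X\in\lied$ there is $Y\in\lieq$ with $(Y,X).w=0$. Then
$(e^Y,e^X)$ fixes $w=(\iota_b,\kappa_b)$, that is,
$$e^Y\circ\iota_b=\iota_b\circ e^X\qquad\text{and}\qquad
e^Y.\kappa_b=\kappa_b.$$
So $e^Y\in\check S^b$ and $\rho_b(e^Y)=e^X$. The image of $\rho_b$ therefore
contains $D^o$, which is Zariski dense in $D$.
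\end{Pf}

\end{document}
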